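\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\uc}{\operatorname{uc}}
\newcommand{\tO}{\widetilde{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Ulrich complexity of cubics and intersections of quadrics]
{Ulrich complexity of cubic hypersurfaces\protect\\ and intersections of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in characteristic zero any $n$ quadratic forms in $n$ variables are the squares
of pairwise commuting matrices of linear forms of size $\exp(n^{\varphi+o(1)})$, where
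$\varphi=(1+\sqrt5)/2$. The tensor product of their Clifford algebras gives size $\exp(O(n^2))$.
Our matrices come by Koszul duality from one Clifford module over a finite cover of the linear
system of quadrics. It follows that every smooth cubic hypersurface and every smooth complete
intersection of quadrics in $\PP^{n-1}$ carries an Ulrich bundle of rank at most
$\exp(n^{\varphi+o(1)})$. For hypersurfaces of any fixed degree $d\ge4$ we lower the exponent
$d-1$ in the bound of Backelin and Herzog to $d-3+\sqrt2$.
\end{abstract}

\maketitle

\section{Introduction}

A vector bundle on a smooth projective variety $X\subset\PP^{n-1}$ is called {\sf Ulrich}\/
if its module of twisted sections is Cohen--Macaulay and has a linear free resolution.
Such a bundle gives a determinantal formula for a power of the Chow form of $X$.
Eisenbud and Schreyer~\cite{ES1} asked whether Ulrich bundles always exist, and what their
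smallest rank is. This rank is the {\sf Ulrich complexity}\/ $\uc(X)$, see~\cite{BES,Be}.
The first question has recently been answered in the negative~\cite{An}.
The second is open even for hypersurfaces.

For quadrics the answer is given by Clifford algebras: the smallest Ulrich bundles are the
spinor bundles, of rank about $2^{n/2}$~\cite{BEH}. Intersections of two quadrics are
treated in~\cite{ES2,JLM}. For arbitrary hypersurfaces and complete intersections existence
was proved by Backelin and Herzog~\cite{BH} and by Herzog, Ulrich and Backelin~\cite{HUB}.
They write a form $f$ of degree $d$ as a sum of $r$ products of linear forms, and produce a
matrix $A$ of linear forms with $A^d=f\cdot\id$, of size exponential in $r$.
Counting parameters, one finds $rdn\ge\binom{n+d-1}{d}$ for a general $f$.
So the resulting bounds are
$$
\log\uc(X)=O(n^{d-1})\qquad\text{and}\qquad\log\uc(X)=O(cn)
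$$
for a hypersurface of degree $d$ and for an intersection of $c$ quadrics respectively,
and no choice of the decomposition into products can improve the first of them.

Recent work has concentrated on lower bounds, see~\cite{LRT,DRV}. The result of~\cite{DRV}
implies that $\log\uc(X)$ grows at least linearly in $n$ for smooth hypersurfaces of a fixed
degree $d\ge2$. To our knowledge no improvement of the exponent $d-1$ has been published.
In particular, it was not known whether the classical construction has the right order of
magnitude for a general cubic. We prove that it does not, neither for cubics nor in any
higher degree.

To state the results, we write $\tO(g)$ for $O(g\cdot(\log n)^C)$, where $C$ is an absolute
constant, and put
$$
\theta(\gamma)=\frac{\gamma+\sqrt{\gamma^2+4}}{2}.
$$
Thus $\theta(1)=(1+\sqrt5)/2=1.618\dots$, $\theta(2)=1+\sqrt2$, and $\theta(\gamma)<1+\gamma$
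for all $\gamma>0$.

{\renewcommand{\thetheorem}{\ref{hyp}}
\begin{theorem}
Fix $d\ge3$. Put $\theta_3=(1+\sqrt5)/2$, and $\theta_d=d-3+\sqrt2$ for $d\ge4$.
Every form $f$ of degree $d$ in $n$ variables admits a matrix $A$ of linear forms of size
$\exp(\tO(n^{\theta_d}))$ with $A^d=f\cdot\id$. In particular, every smooth hypersurface
$X\subset\PP^{n-1}$ of degree $d$ satisfies
$$
\log\uc(X)=\tO(n^{\theta_d}).
$$
\end{theorem}
}

{\renewcommand{\thetheorem}{\ref{ci}}
\begin{theorem}
Let $X\subset\PP^{n-1}$ be a smooth complete intersection of $c=n^\gamma$ quadrics,
$\dim X>0$. Then $\log\uc(X)=\tO(n^{\theta(\gamma)})$. In particular,
$\log\uc(X)=\tO(n^{(1+\sqrt5)/2})$ whatever the number of quadrics is.
\end{theorem}
}

Both theorems rest on the fact that many quadratic forms can be linearized together much more
cheaply than one at a time. A single quadratic form in $n$ variables has a square root in its
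Clifford algebra. Taking tensor products, one gets commuting square roots of $c$ forms, of
size $2^{cn}$. Our main result is a smaller construction.

{\renewcommand{\thetheorem}{\ref{roots}}
\begin{theorem}
Let $q_1,\dots,q_c$ be arbitrary quadratic forms in $n$ variables, where $c=n^\gamma$ and
$0\le\gamma\le2$. There are pairwise commuting matrices of linear forms $W_1,\dots,W_c$ of size
$\exp(\tO(n^{\theta(\gamma)}))$ such that $W_i^2=q_i\cdot\id$ for all $i$.
\end{theorem}
}

We use the Koszul duality between an intersection of quadrics and the graded Clifford algebra
of the family $\sum\chi_iq_i$, regarded as an algebra over $\kk[\chi_1,\dots,\chi_c]$
(see~\cite{BEH,Ka,Ku}; in~\cite{ES2} it is applied to Ulrich bundles for $c=2$).
The duality leaves us free to replace the $\chi_i$ by any $c$ quadratic forms in $c$ new
variables $s$ that have no common nontrivial zero. We take for them the entries of a Gram matrix.
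Then the biquadratic form $\sum\chi_i(s)q_i(v)$ is a sum of far fewer than $cn$ products of
bilinear forms, and one spinor module serves all the $q_i$ at once.

The short sum of products comes from a composition formula of Hurwitz type.
Polynomial savings in such formulas were first obtained by Hrube\v s~\cite{Hr}.
A formula governed by the partition function, with exponent $\sqrt2$ for two spaces of the same
dimension, is given in~\cite[Theorem~35]{RC}. We need it for spaces of different dimensions
and include a proof, but claim no novelty for this ingredient.

We do not determine the true order of growth of the Ulrich complexity. For cubics the exponent
of $n$ in $\log\uc(X)$ is now confined between $1$ and $1.618\dots$, see corollary~\ref{cubic}.

Section~2 collects standard facts on Ulrich modules, matrix roots and the Fock space.
Section~3 constructs the short expression for the biquadratic form.
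In section~4 we turn it into commuting square roots.
Section~5 contains the applications to Ulrich bundles.

\section{Preliminaries}

We work over an algebraically closed field $\kk$ of characteristic zero, and always take $n\ge3$.
Logarithms are natural. Implied constants depend at most on the degree $d$.

\subsection{Ulrich modules}

Let $S$ be a standard graded polynomial ring, and let $I\subset S$ be generated by a regular
sequence of $c$ forms. An {\sf Ulrich module}\/ over $S/I$ {\sf with $t$ generators}\/ is a
nonzero graded $S/I$-module $M$ with a resolution
\begin{equation}\label{linres}
0\to S(-c)^{t_c}\to\dots\to S(-1)^{t_1}\to S^{t}\to M\to0.
\end{equation}
If $I$ defines a smooth projective variety $X$ of positive dimension, the sheaf associated
with $M$ is an Ulrich bundle of rank $t/\deg X$, see~\cite[Proposition~2.1]{ES1}
and~\cite[Theorem~2.3]{Be}. In particular $\uc(X)\le t$.

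\begin{lemma}\label{acyclic}
Let $G=\{0\to S(-c)^{t_c}\to\dots\to S(-1)^{t_1}\to S^t\to0\}$ be a complex of graded modules
with $t>0$. If $I$ annihilates the homology of $G$, then $G$ is a resolution of an Ulrich module
over $S/I$ with $t$ generators.
\end{lemma}
\begin{proof}
The complex is exact at every prime of height less than $c$, because such a prime does not
contain $I$. As its length is $c$, the criterion of Buchsbaum and Eisenbud~\cite{BE} shows that it
is a resolution of $H_0(G)$. The degree zero component of $H_0(G)$ is $\kk^t\ne0$.
\end{proof}

\subsection{Roots of sums of products}

The following construction underlies the results of~\cite{Ch,BH,HUB}.
For $d=2$ it is the spinor representation.

\begin{lemma}\label{sums}
Let $a_{kj}$, $1\le k\le r$, $1\le j\le d$, be pairwise commuting $t\times t$ matrices over a
commutative $\kk$-algebra. Suppose that $\sum_k a_{k1}\cdots a_{kd}=f\cdot\id$.
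Then there is a matrix $y$ of size $d^rt$ with $y^d=f\cdot\id$, whose entries are $\kk$-linear
combinations of the entries of the $a_{kj}$.
\end{lemma}
\begin{proof}
Let $\zeta$ be a primitive $d$-th root of unity, and let $e_j$, $j\in\ZZ/d\ZZ$, be a basis of $\kk^d$.
Put $Ke_j=\zeta^je_j$. Let $E_j$ send $e_j$ to $e_{j+1}$ and kill the other basis vectors,
so that $KE_j=\zeta E_jK$. Define
$$
y_k=\sum_{j=1}^d K^{\otimes(k-1)}\otimes E_j\otimes\id^{\otimes(r-k)}\otimes a_{kj}.
$$
Then $y_k^d=\id\otimes a_{k1}\cdots a_{kd}$, and $y_ly_k=\zeta y_ky_l$ for $k<l$.
The Gaussian binomial coefficients $\binom di_\zeta$ vanish for $0<i<d$.
Hence, by induction on $r$, the matrix $y=\sum y_k$ satisfies $y^d=\sum y_k^d=f\cdot\id$.
\end{proof}

\subsection{Systems of square roots}

\begin{definition}
A {\sf system of square roots of size $t$}\/ for quadratic forms $q_1,\dots,q_c$ consists of
pairwise commuting $t\times t$ matrices of linear forms $W_1,\dots,W_c$, $t>0$,
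with $W_i^2=q_i\cdot\id$.

A {\sf chain of length $\ell$}\/ is a sequence of $\ell$ quadratic forms, each of which is either
a product of two linear forms or a linear combination of two earlier members.
\end{definition}

If two collections of forms have systems of square roots $(W_i)$ and $(W'_j)$ of sizes $t$ and $t'$,
then the matrices $W_i\otimes\id$ and $\id\otimes W'_j$ form a system of size $tt'$ for their union.

\begin{lemma}\label{chain}
A chain of length $\ell$ has a system of square roots of size $2^\ell$.
\end{lemma}
\begin{proof}
Suppose that square roots $W_1,\dots,W_{k-1}$ of the first $k-1$ members have been found.
We claim that $q_k\cdot\id=LL'$ for matrices of linear forms $L,L'$ commuting with each other and
with all $W_i$. If $q_k$ is a product of linear forms, take scalar matrices.
If $q_k=a^2q_i-b^2q_j$ with $a,b\in\kk$, take $L=aW_i+bW_j$ and $L'=aW_i-bW_j$. Now the matrices
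$$
\begin{pmatrix}W_i&0\\0&W_i\end{pmatrix}\quad(i<k),\qquad
\begin{pmatrix}0&L\\L'&0\end{pmatrix}
$$
form a system of square roots for the first $k$ members.
\end{proof}

\subsection{The Fock space}\label{fock}

Let $F=\kk[t_1,t_2,\dots]$, graded by $\deg t_j=j$. The monomials
$t_\lambda=t_{\lambda_1}\cdots t_{\lambda_\ell}$, where $\lambda$ runs over the partitions of $e$,
form a basis of $F_e$. So $\dim F_e=p(e)$ is the partition number, and by~\cite{HR}
\begin{equation}\label{hr}
\log p(e)=\kappa\sqrt e+O(\log(e+1)),\qquad\kappa=\pi\sqrt{2/3}.
\end{equation}

For $j>0$ let $a_{-j}$ be multiplication by $t_j$, let $a_j=j\,\partial/\partial t_j$, and let $a_0=0$.
Consider the series of operators
$$
\phi_1(z)=\sum_{j\in\ZZ}a_jz^{-j-1},\qquad
\phi_i(z)=\frac{\partial_z^{\,i-1}\phi_1(z)}{(i-1)!},\qquad
\Phi(t_\lambda,z)={:}\phi_{\lambda_1}(z)\cdots\phi_{\lambda_\ell}(z){:}\,.
$$
The colons denote the normal ordering, in which differentiations stand to the right of
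multiplications. Extend $\Phi$ linearly to all $x\in F_e$ and write
$\Phi(x,z)=\sum_{j\in\ZZ}x_{(j)}z^{-j-1}$. Comparing degrees, we see that
\begin{equation}\label{degree}
x_{(j)}F_h\subset F_{h+e-j-1}\qquad\text{for $x\in F_e$.}
\end{equation}

We will use Wick's theorem~\cite[\S3.3]{Kac} in the following form.
The {\sf contraction}\/ of $\phi_i(z)$ and $\phi_j(w)$ is the rational function
\begin{equation}\label{contraction}
\frac{\partial_z^{\,i-1}\partial_w^{\,j-1}(z-w)^{-2}}{(i-1)!\,(j-1)!}
=\frac{(-1)^{i-1}g_{ij}}{(z-w)^{i+j}},
\qquad g_{ij}=\frac{(i+j-1)!}{(i-1)!\,(j-1)!}.
\end{equation}
The product $\Phi(t_\lambda,z)\Phi(t_\mu,w)$ is a sum over all partial matchings between the parts
of $\lambda$ and the parts of $\mu$. Each summand is the product of the contractions of the matched
pairs, expanded in the domain $|z|>|w|$, and the normally ordered product of the unmatched factors.
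The opposite product $\Phi(t_\mu,w)\Phi(t_\lambda,z)$ is the same sum, with the contractions
expanded in the domain $|w|>|z|$.

\section{The biquadratic form of a system of quadrics}

In this section we fix the following data:
\begin{itemize}
\item $v=(v_1,\dots,v_n)^T$, a column of variables;
\item $q_1,\dots,q_c$, quadratic forms in $v$, where $c=n^\gamma$ and $0\le\gamma\le2$;
\item $m=\lceil\sqrt c\,\rceil$, so that $m\le n$ and $m\le2n^{\gamma/2}$.
\end{itemize}
We look for quadratic forms $\chi_i(s)$ in auxiliary variables such that $\sum\chi_i(s)q_i(v)$
is a short sum of products of bilinear forms.

\subsection{A composition formula}

\begin{definition}
Let $\sigma(D,n)$ be the least number $P$ for which there are $P\times n$ matrices
$\alpha,\alpha'$ and $n\times P$ matrices $\beta,\beta'$ of linear forms on $\kk^D$ such that
\begin{equation}\label{comp}
(x\cdot x')\,\id_n=\beta(x)\alpha'(x')+\beta'(x')\alpha(x)
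\qquad\text{for all $x,x'\in\kk^D$.}
\end{equation}
Here $x\cdot x'$ is the standard scalar product.
\end{definition}

The obvious bound is $\sigma(D,n)\le Dn$. A better one is provided by the Fock space.

\begin{lemma}\label{commutator}
For every $e\ge1$ there is a nondegenerate bilinear form $\langle-,-\rangle$ on $F_e$ such that
\begin{equation}\label{comm}
\sum_{i=0}^{2e-1}(-1)^i\binom{2e-1}{i}\bigl[x_{(2e-1-i)},x'_{(i-1)}\bigr]
=\langle x,x'\rangle\,\id_F
\qquad\text{for all $x,x'\in F_e$.}
\end{equation}
\end{lemma}
\begin{proof}
Let $\lambda$ and $\mu$ be partitions of $e$. By~\eqref{contraction}, the summand of Wick's formula
attached to a partial matching has a pole along $z=w$ whose order is the sum of all matched parts.
This order is $2e$ for a perfect matching and is at most $2e-1$ otherwise.
After multiplication by $(z-w)^{2e-1}$ the summands of the second kind have no pole, so they do not
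depend on the domain of expansion and cancel in the commutator. The two expansions of $(z-w)^{-1}$
differ by $\sum_{j\in\ZZ}z^{-j-1}w^j$. Therefore
$$
(z-w)^{2e-1}\bigl[\Phi(t_\lambda,z),\Phi(t_\mu,w)\bigr]
=\langle t_\lambda,t_\mu\rangle\sum_{j\in\ZZ}z^{-j-1}w^j\cdot\id_F,
$$
where $\langle t_\lambda,t_\mu\rangle=0$ if $\lambda$ and $\mu$ have different numbers of parts, and
$$
\langle t_\lambda,t_\mu\rangle
=(-1)^{e-\ell}\operatorname{per}\bigl(g_{\lambda_i\mu_j}\bigr)_{i,j=1}^\ell
$$
if both have $\ell$ parts. The coefficient of $z^{-1}w^0$ gives~\eqref{comm}.

It remains to see that this form is nondegenerate. The integers $g_{ij}$ are the scalar products of
the polynomials $u_i=\tau^{i-1}/(i-1)!$ with respect to the measure $\tau\exp(-\tau)\,d\tau$
on $(0,\infty)$. So the permanents above are the scalar products of the linearly independent
monomials $u_{\lambda_1}\cdots u_{\lambda_\ell}$ in the $\ell$-th symmetric power of the Euclidean
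space $\mathbb{R}[\tau]$. Thus the matrix of the form is an integer block diagonal matrix with
definite blocks, and its determinant is nonzero.
\end{proof}

\begin{lemma}\label{sigma}
Let $e,h\ge1$ satisfy $p(e)\ge D$ and $p(h)\ge n$. Then $\sigma(D,n)\le\sum_{j=0}^{e+h}p(j)$.
\end{lemma}
\begin{proof}
Put $H=F_0\oplus\dots\oplus F_{e+h}$. For $x\in F_e$ define
$$
\alpha(x):F_h\to H,\qquad u\mapsto\sum_{j\ge-1}x_{(j)}u.
$$
By~\eqref{degree} the summands lie in different graded components of $H$.
Let $b_i=(-1)^i\binom{2e-1}i$. Define $\beta(x):H\to F_h$ to be $b_ix_{(2e-1-i)}$ on $F_{h+e-i}$,
and $\beta'(x'):H\to F_h$ to be $-b_ix'_{(i-1)}$ on $F_{h-e+i}$, for $0\le i\le2e-1$.
On the remaining components both maps are zero. The restriction of~\eqref{comm} to $F_h$ then reads
$$
\langle x,x'\rangle\,\id_{F_h}=\beta(x)\alpha(x')+\beta'(x')\alpha(x).
$$
Choose two bases of $F_e$ that are dual with respect to $\langle-,-\rangle$.
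Let $x$ run over the span of the first $D$ vectors of one basis, and $x'$ over the span of the first
$D$ vectors of the other. Finally, compose with an embedding $\kk^n\to F_h$ and with a left inverse
of it. This gives~\eqref{comp} with $P=\dim H$.
\end{proof}

\begin{corollary}\label{sigmabound}
We have $m\,\sigma(2m,n)=\tO(n^{\theta(\gamma)})$.
\end{corollary}
\begin{proof}
Take the least $e$ and $h$ with $p(e)\ge2m$ and $p(h)\ge n$. By~\eqref{hr} both are $O(\log^2n)$, and
$$
\kappa\sqrt e\le\frac\gamma2\log n+O(\log\log n),\qquad
\kappa\sqrt h\le\log n+O(\log\log n).
$$
By lemma~\ref{sigma} we have $\sigma(2m,n)\le(e+h+1)p(e+h)$, hence
$$
\log\sigma(2m,n)\le\kappa\sqrt{e+h}+O(\log\log n)\le\sqrt{1+\gamma^2/4}\,\log n+O(\log\log n).
$$
Adding $\log m\le\frac\gamma2\log n+\log2$ gives the claim.
\end{proof}

\subsection{Gram forms}

Consider the space $Z$ of collections $(x_1,\dots,x_m,x'_1,\dots,x'_m)$ of vectors in $\kk^{2m}$.
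It has dimension $4m^2$ and carries the $m^2$ quadratic forms
$$
\chi_{ab}=x_a\cdot x'_b,\qquad1\le a,b\le m.
$$

\begin{lemma}\label{regular}
The forms $\chi_{ab}$ are a regular sequence.
\end{lemma}
\begin{proof}
Consider the part of their zero locus where $x_1,\dots,x_m$ span a subspace of dimension $\rho\le m$.
Such collections $(x_a)$ form a variety of dimension $\rho(3m-\rho)$, and each $x'_b$ lies in a
subspace of dimension $2m-\rho$. The dimension of this part is therefore
$2m^2+\rho(2m-\rho)\le3m^2$. So the zero locus has codimension $m^2$.
\end{proof}

\begin{lemma}\label{gramchain}
The forms $\chi_{ab}$ belong to a chain of length $O(m^{2.4})$.
\end{lemma}
\begin{proof}
The exponent of matrix multiplication is less than $2.38$ by~\cite{CW}. Hence there are integers
$k\ge2$ and $r$ with $k^2<r\le k^{2.4}$ such that the tensor of multiplication of $k\times k$
matrices has rank at most $r$, see~\cite[Chapter~15]{BCS}.

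Let $\ell_j$ be the least length of a chain containing all entries of the product of two generic
$k^j\times k^j$ matrices. Thus $\ell_0=1$. Apply a decomposition of rank $r$ to blocks of size $k^{j-1}$.
It gives $r$ products of $k^{j-1}\times k^{j-1}$ matrices of linear forms, and each entry of the big
product is a linear combination of $r$ entries of these. So $\ell_j\le r\ell_{j-1}+rk^{2j}$.
Since $r>k^2$, we get $\ell_j=O(r^j)=O(k^{2.4j})$.

The $\chi_{ab}$ are the entries of a product of an $m\times2m$ matrix and a $2m\times m$ matrix.
It remains to pad these with zeros to the least size $k^j\ge2m$.
\end{proof}

For $\gamma\le1$, and so for cubics, the obvious chain of length $O(m^3)$ would be enough below.

\subsection{A short sum of products}

\begin{proposition}\label{short}
There are quadratic forms $\chi_1,\dots,\chi_c$ in $c$ variables $s=(s_1,\dots,s_c)$ such that

\noindent$(i)$ $\chi_1,\dots,\chi_c$ is a regular sequence;

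\noindent$(ii)$ $\sum_i\chi_i(s)q_i(v)$ is a sum of at most $2m\,\sigma(2m,n)$ products of two
forms bilinear in $s$ and $v$;

\noindent$(iii)$ $\chi_1,\dots,\chi_c$ have a system of square roots of size $\exp(O(m^{2.4}))$.
\end{proposition}
\begin{proof}
Label the forms $q_i$ by the elements $(a,b)$ of a subset $J\subset\{1,\dots,m\}^2$ of cardinality $c$.
Write $q_{ab}(v)=v^TQ_{ab}v$, and put $Q_{ab}=0$ for $(a,b)\notin J$.
Take a formula~\eqref{comp} with $D=2m$ and $P=\sigma(2m,n)$.
Substitute $x=x_a$ and $x'=x'_b$, multiply by $v^TQ_{ab}$ on the left and by $v$ on the right,
and sum over all $a$ and $b$. We obtain
$$
\sum_{(a,b)\in J}\chi_{ab}\,q_{ab}(v)=
\sum_{b=1}^m\Bigl(\sum_{a=1}^m v^TQ_{ab}\beta(x_a)\Bigr)\bigl(\alpha'(x'_b)v\bigr)+
\sum_{a=1}^m\Bigl(\sum_{b=1}^m v^TQ_{ab}\beta'(x'_b)\Bigr)\bigl(\alpha(x_a)v\bigr).
$$
Each of the $2m$ summands on the right is a row times a column, both consisting of $P$ bilinear forms
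on $Z\times\kk^n$. So the right-hand side is a sum of $2mP$ products.

By lemma~\ref{regular} the forms $\chi_{ab}$, $(a,b)\in J$, define a cone of codimension $c$ in $Z$.
A general vector subspace $\kk^c\subset Z$ meets this cone only at the origin.
Let $\chi_1,\dots,\chi_c$ be the restrictions of these forms to such a subspace. Then $(i)$ holds,
and $(ii)$ follows by restricting the identity above. Finally, $(iii)$ follows from
lemmas~\ref{gramchain} and~\ref{chain}, since a system of square roots can be restricted as well.
\end{proof}

\section{Square roots of a system of quadrics}

We keep the notation of section~3. Our aim here is the following result.

\begin{theorem}\label{roots}
Let $q_1,\dots,q_c$ be arbitrary quadratic forms in $n$ variables, where $c=n^\gamma$ and
$0\le\gamma\le2$. There are pairwise commuting matrices of linear forms $W_1,\dots,W_c$ of size
$\exp(\tO(n^{\theta(\gamma)}))$ such that $W_i^2=q_i\cdot\id$ for all $i$.
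\end{theorem}

Two preparatory statements are needed. The first one eliminates the auxiliary variables $s$.

\begin{proposition}\label{duality}
Let $g_1,\dots,g_c$ be a regular sequence of quadratic forms in $S=\kk[u_1,\dots,u_N]$, and let
$\chi_1,\dots,\chi_c$ be a regular sequence of quadratic forms in $\kk[s_1,\dots,s_c]$.
Let $y$ be a $t\times t$ matrix of forms bilinear in $s$ and $u$, $t>0$, such that
\begin{equation}\label{ysquare}
y^2=\sum_{i=1}^c\chi_i(s)g_i(u)\cdot\id.
\end{equation}
Then $S/(g_1,\dots,g_c)$ has an Ulrich module with $t$ generators, and its resolution~\eqref{linres}
has $t_j=t\binom cj$.
\end{proposition}
\begin{proof}
The ring $\kk[s]$ is a free module over its polynomial subring $\kk[\chi]$.
Choose a graded subspace $C\subset\kk[s]$ with $\kk[s]=C\otimes\kk[\chi]$.
Its Hilbert series is $(1-z^2)^c/(1-z)^c=(1+z)^c$.

The matrix $y$ is an $S[\chi]$-linear endomorphism of
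$\kk^t\otimes\kk[s]\otimes S=(\kk^t\otimes C\otimes S)[\chi]$. Expand it in the variables $\chi_i$:
$$
y=y_0+\sum_{i=1}^c\chi_iy_i+(\text{terms of higher degree in }\chi),
$$
where $y_0,y_1,\dots,y_c$ are $S$-linear endomorphisms of $\kk^t\otimes C\otimes S$.
The terms of degrees $0$ and $1$ in~\eqref{ysquare} give
\begin{equation}\label{homotopy}
y_0^2=0,\qquad y_0y_i+y_iy_0=g_i\cdot\id.
\end{equation}
Since $y$ is bilinear, $y_0$ raises the grading of $C$ by one and has entries linear in $u$.
So we get a complex
\begin{equation}\label{bgg}
0\to\kk^t\otimes C_0\otimes S(-c)\xrightarrow{\ y_0\ }\dots\xrightarrow{\ y_0\ }
\kk^t\otimes C_{c-1}\otimes S(-1)\xrightarrow{\ y_0\ }\kk^t\otimes C_c\otimes S\to0.
\end{equation}
By~\eqref{homotopy} every $g_i$ annihilates its homology. As $\dim C_{c-j}=\binom cj$,
lemma~\ref{acyclic} gives the claim.
\end{proof}

\begin{remark}
Equation~\eqref{ysquare} makes $\kk^t\otimes\kk[s]$ a graded module over the Clifford algebra of
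$\sum\chi_ig_i$ over $\kk[\chi]$. Proposition~\ref{duality} is an explicit case of the Koszul duality
between this algebra and $S/(g_1,\dots,g_c)$, see~\cite{BEH,Ka,Ku,ES2}.
The maps $y_i$ begin a system of higher homotopies on~\eqref{bgg} in the sense of~\cite{Ei}.
\end{remark}

The second statement recovers square roots from an Ulrich module.

\begin{lemma}\label{cover}
Let $w_1,\dots,w_c$ be new variables and $S=\kk[v,w]$. Let $M$ be an Ulrich module over
$S/(q_1-w_1^2,\dots,q_c-w_c^2)$ with $t$ generators and with $t_j=t\binom cj$.
Then $q_1,\dots,q_c$ have a system of square roots of size $t$.
\end{lemma}
\begin{proof}
The module $M$ is finite over $\kk[v]$, since $w_i^2$ acts on it as $q_i(v)$.
By the Auslander--Buchsbaum formula its depth is $n$, so it is free over $\kk[v]$.
Its Hilbert series is $t(1-z)^c/(1-z)^{n+c}=t/(1-z)^n$, so it has a basis of $t$ elements of degree zero.
The matrices of multiplication by $w_1,\dots,w_c$ in this basis form the required system.
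\end{proof}

\begin{proof}[Proof of theorem~\ref{roots}]
Take the forms $\chi_i(s)$ of proposition~\ref{short}. By part $(ii)$,
$$
\sum_{i=1}^c\chi_i(s)q_i(v)=\sum_{k=1}^R\xi_k(s,v)\,\eta_k(s,v),\qquad R\le2m\,\sigma(2m,n),
$$
with bilinear forms $\xi_k$ and $\eta_k$. By part $(iii)$ the $\chi_i$ have a system of square roots
$T_1(s),\dots,T_c(s)$ of size $t_0=\exp(O(m^{2.4}))$. Then
$$
\sum_{i=1}^c\chi_i(s)\bigl(q_i(v)-w_i^2\bigr)\cdot\id
=\sum_{k=1}^R(\xi_k\,\id)(\eta_k\,\id)+\sum_{i=1}^c\bigl(w_iT_i(s)\bigr)\bigl(-w_iT_i(s)\bigr).
$$
All the factors on the right commute, and their entries are bilinear in $s$ and $u=(v,w)$.
By lemma~\ref{sums} with $d=2$, the form on the left has a square root $y$ with bilinear entries,
of size $t=2^{R+c}t_0$.

The forms $q_i-w_i^2$ are a regular sequence, because the quotient by them is finite over $\kk[v]$.
So proposition~\ref{duality} applies, and lemma~\ref{cover} gives a system of square roots of
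$q_1,\dots,q_c$ of size $t$. We have
\begin{equation}\label{size}
\log t=O\bigl(m\,\sigma(2m,n)+m^{2.4}\bigr).
\end{equation}
The first term is $\tO(n^{\theta(\gamma)})$ by corollary~\ref{sigmabound}.
The second is $O(n^{1.2\gamma})$. Since $\gamma\le2$, we have
$\theta(\gamma)\ge(1+\sqrt2)\gamma/2\ge1.2\gamma$, and the theorem follows.
\end{proof}

\section{Ulrich bundles on hypersurfaces and intersections of quadrics}

A form of degree $d$ is a combination of quadratic forms whose coefficients are monomials.
Once these quadratic forms have commuting square roots, the form is a sum of only $n^{d-2}$ products
of commuting matrices of linear forms.

\begin{theorem}\label{hyp}
Fix $d\ge3$. Put $\theta_3=(1+\sqrt5)/2$, and $\theta_d=d-3+\sqrt2$ for $d\ge4$.
Every form $f$ of degree $d$ in $n$ variables admits a matrix $A$ of linear forms of size
$\exp(\tO(n^{\theta_d}))$ with $A^d=f\cdot\id$. In particular, every smooth hypersurface
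$X\subset\PP^{n-1}$ of degree $d$ satisfies
$$
\log\uc(X)=\tO(n^{\theta_d}).
$$
\end{theorem}
\begin{proof}
Write $f=\sum_I v_{i_1}\cdots v_{i_{d-2}}\,q_I(v)$, where $I=(i_1,\dots,i_{d-2})$ runs over
$\{1,\dots,n\}^{d-2}$ and the $q_I$ are quadratic forms. We claim that the $q_I$ have a system of
square roots $(W_I)$ of size $t$ with $\log t=\tO(n^{\theta_d})$.

For $d=3$ this is theorem~\ref{roots} with $\gamma=1$. For $d\ge4$ divide the $q_I$ into $n^{d-4}$
groups of $n^2$ forms. Apply theorem~\ref{roots} with $\gamma=2$ to each group and take the tensor
product. This gives $\log t=\tO(n^{d-4}\cdot n^{1+\sqrt2})$, as claimed.

Now
$$
f\cdot\id=\sum_I(v_{i_1}\id)\cdots(v_{i_{d-2}}\id)\,W_IW_I.
$$
Lemma~\ref{sums} gives a matrix $A$ of linear forms with $A^d=f\cdot\id$, of size $d^{\,n^{d-2}}t$.
Since $d-2<\theta_d$, this size is $\exp(\tO(n^{\theta_d}))$.
If $f\ne0$, then $f$ annihilates the kernel and the cokernel of $A$.
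By lemma~\ref{acyclic} the cokernel is an Ulrich module over $\kk[v]/(f)$.
\end{proof}

For an intersection of quadrics the variables $w_i$ are not needed.

\begin{theorem}\label{ci}
Let $X\subset\PP^{n-1}$ be a smooth complete intersection of $c=n^\gamma$ quadrics,
$\dim X>0$. Then $\log\uc(X)=\tO(n^{\theta(\gamma)})$. In particular,
$\log\uc(X)=\tO(n^{(1+\sqrt5)/2})$ whatever the number of quadrics is.
\end{theorem}
\begin{proof}
Apply proposition~\ref{short} to the equations $q_1,\dots,q_c$ of $X$.
By lemma~\ref{sums} the form $\sum\chi_i(s)q_i(v)$ has a square root with bilinear entries of size
$2^R$, where $R\le2m\,\sigma(2m,n)$. Proposition~\ref{duality} gives an Ulrich module with $2^R$
generators, and corollary~\ref{sigmabound} bounds $R$.
The last assertion holds because $\gamma<1$ and $\theta$ is increasing.
\end{proof}

We conclude by comparing these bounds with the known lower bound for cubics.
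By~\cite[Corollary~3.5]{DRV}, the rank of an Ulrich bundle on a smooth cubic hypersurface of
dimension $N\ge1$ is divisible by $3^{\lfloor(N-1)/4\rfloor}$.
Together with theorem~\ref{hyp} this gives the following.

\begin{corollary}\label{cubic}
Every smooth cubic hypersurface $X\subset\PP^{n-1}$ satisfies
$$
3^{\lfloor(n-3)/4\rfloor}\le\uc(X)\le\exp\bigl(n^{(1+\sqrt5)/2+o(1)}\bigr).
$$
\end{corollary}

Our construction also ties the remaining gap to the problem of Hurwitz.
Let $\mathsf{H}(n)$ be the least number of bilinear forms over $\kk$ whose squares add up to
$(x_1^2+\dots+x_n^2)(v_1^2+\dots+v_n^2)$.

\begin{corollary}
Every smooth cubic hypersurface $X\subset\PP^{n-1}$ satisfies
$\log\uc(X)=O\bigl(\sqrt n\,\mathsf{H}(n)\bigr)$.
\end{corollary}
\begin{proof}
A formula with $P$ squares is a $P\times n$ matrix $\alpha(x)$ of linear forms with
$\alpha(x)^T\alpha(x)=(x\cdot x)\,\id_n$. In particular $P\ge n$.
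Polarizing, we get an identity of the form~\eqref{comp}, so $\sigma(D,n)\le\mathsf{H}(n)$ for $D\le n$.
Now use~\eqref{size} with $m=\lceil\sqrt n\,\rceil$ in the proof of theorem~\ref{hyp}.
\end{proof}

Thus a lower bound $\log\uc(X)\ge n^{3/2+\varepsilon}$ for some smooth complex cubic in every large
dimension would force $\mathsf{H}(n)$ to grow at least as $n^{1+\varepsilon}$.
By~\cite{HWY}, that would imply an exponential lower bound for noncommutative circuits computing
the permanent.

\end{document}
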